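# A short proof of existence and uniqueness for Bertrand and Cournot mean field games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Graber–Bensoussan theorem on classical solutions of the Chan–Sircar model of competition for an exhaustible resource. The main difficulty is to bound the nonlocal term $\int u_xm\,dx$. We observe that an explicit exponential of the value function $u$ is a supersolution of the Fokker–Planck equation. This bounds the density $m$, and the nonlocal term is then bounded by the fundamental theorem of calculus. We use only textbook linear parabolic theory and Schaefer's fixed point theorem.

## 1. Introduction

Fix $T,L>0$, $\nu=\sigma^2/2>0$, a discount rate $r\ge0$ and a competition parameter $\epsilon\ge0$. Put $Q=[0,T]\times[0,L]$ and $Q^\circ=(0,T)\times[0,L]$. An integral without limits means $\int_0^L\cdots\,dx$, and $\|\cdot\|$ is the supremum norm. The system is

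$$u_t+\nu u_{xx}+q^2=ru,\qquad u(T,\cdot)=u_T,\qquad u(t,0)=u_x(t,L)=0, \tag{1}$$

$$m_t=(\nu m_x+qm)_x,\qquad m(0,\cdot)=m_0,\qquad m(t,0)=(\nu m_x+qm)(t,L)=0, \tag{2}$$

where throughout $q=\frac12(f(t)-u_x)$, together with the coupling

$$f=F[u,m]:=\frac{2+\epsilon\int u_xm}{2+\epsilon\int m}. \tag{3}$$

This is system (1.1) of [GB], which comes from [CS]. In the notation of [GB], $G=q$, $H=q^2$ and $a(\eta)+c(\eta)\bar p=f$. We assume

$$\begin{gathered}u_T\in C^2[0,L],\qquad u_T(0)=u_T'(L)=0,\qquad u_T'\ge0,\\ m_0\in C^1[0,L],\qquad m_0(0)=m_0(L)=m_0'(L)=0,\qquad m_0\ge0,\qquad \textstyle\int m_0=1.\end{gathered} \tag{H}$$

These are the hypotheses of [GB], except that both data are assumed there to be $C^{2+\gamma}$.

A *classical solution* is a pair with $u,u_x,m\in C(Q)$ and $u,m\in C^{1,2}(Q^\circ)$ that satisfies (1)–(3) pointwise. The differential equations hold on $Q^\circ$, and the boundary conditions and (3) hold for $0\le t\le T$.

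**Theorem.** *Assume* (H). *For every $\epsilon\ge0$, system* (1)–(3) *has exactly one classical solution. It is $C^\infty$ on $Q^\circ$.*

### Previous results

Graber and Bensoussan [GB, Theorems 3.1 and 4.1] proved existence for all $\epsilon$ and uniqueness for small $\epsilon$. Graber and Mouzouni [GM1] gave a short proof of uniqueness for all $\epsilon$, and referred to [GB] for existence. To my knowledge, this combination is the simplest known proof of the theorem.

Later existence results concern different systems. The papers [GM2, CLT] impose the constraint $q\ge0$, which makes an upper bound on $f$ automatic. In (1)–(3), $q$ can be negative. The paper [GIN] requires a Hamiltonian that decreases in $u_x$, and [BHP, K] treat domains without boundary. The general theory of [GR] treats pure Dirichlet or pure Neumann conditions, using Bernstein-type gradient estimates.

### What is new

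The contribution is the existence proof. It rests on the pointwise bound

$$m(t,x)\le\|m_0\|\,\exp\left[\frac1{4\nu}\Big(u(t,x)+\frac14\int_0^tf(s)^2\,ds\Big)\right], \tag{4}$$

which follows from one application of the comparison principle. We combine it with a fixed point map for which bounds on $\|f\|$ and $\|u\|$ suffice. The following parts of [GB] are then unnecessary:

- the entropy estimate for $m$ and the $L^2$ estimate for $u_x$ (Lemmas 2.2 and 2.3);
- the central argument, which differentiates $\int u_xm$ in time, finds the signs of two boundary traces, and estimates each by localization (Section 2.3);
- the barrier argument for $\|u_x\|$ (Lemma 2.7);
- the a priori Schauder estimates (Proposition 2.8).

The method also removes the sign conditions on $u_T$, which appeared to be needed in [GB, Remark 1.1]. This by-product is proved in Section 6.

Several ingredients are known. The Hopf–Cole substitution, which suggests (4), is standard for quadratic mean field games; see Guéant [G]. Chan and Sircar [CS] used the tail distribution of $m$ for numerical purposes. Steps 1 and 2 of Section 4, and the use of $\int_0^tf^2$ to bound $u$, are streamlined from [GB]. The uniqueness argument is that of [GM1], following Lasry and Lions [LL]. All of these steps are proved below.

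## 2. Linear tools

Let $W$ be the Sobolev space of functions with $z,z_t,z_x,z_{xx}\in L^8(Q)$. For noninteger $\ell>0$, let $H^\ell=C^{\ell/2,\ell}$ be the parabolic Hölder space. Then $W$ embeds continuously in $H^{3/2}(Q)$ [LSU, Lemma II.3.3]. We use two standard facts.

**(A) Solvability.** *Let $a,c,g\in C(Q)$, and let $h\in C^2[0,L]$ with $h'(L)=0$. The problem*

$$z_t=\nu z_{xx}+az_x+cz+g,\qquad z(0,\cdot)=h,\qquad z(t,0)=h(0),\qquad z_x(t,L)=0$$

*has a unique solution in $W$. It satisfies $\|z\|_W\le C(\|g\|+\|h\|_{C^2})$, with $C$ uniform for bounded $\|a\|$ and $\|c\|$.*

This is [LSU, Theorem IV.9.1] for the Dirichlet problem on $(0,2L)$, after reflecting $a$ oddly and $c,g,h$ evenly about $L$. Applied to the difference of two solutions, the estimate shows that $z\in W$ depends continuously on $a,c\in C(Q)$.

**(B) Regularity for the heat equation.** *Let $z\in W$ satisfy $z(t,0)=z_x(t,L)=0$. Suppose $z\in H^{\ell+1}$ and $z_t-\nu z_{xx}\in H^\ell$ on a strip $[s,s']\times[0,L]$. Then $z\in H^{\ell+2}$ on $[s+\delta,s']\times[0,L]$ for every small $\delta>0$.*

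This is [LSU, Theorems IV.5.2 and IV.5.3] applied to $\chi z$. Here the cutoff $\chi$ vanishes near $t=s$ and near one endpoint of $[0,L]$, and is independent of $x$ near the other.

We also need the usual comparison principle.

**Lemma 1.** *Let $a,b,c$ be bounded and $z\in C(Q)$, with $z_t,z_x,z_{xx},b_x$ square integrable on compact subsets of $Q^\circ$. Suppose*

$$z_t\le(\nu z_x+bz)_x+az_x+cz,\qquad z(0,\cdot)\le0,\qquad z(\cdot,0)\le0,$$

*and that at $x=L$ either $z\le0$ or $\nu z_x+bz\le0$. Then $z\le0$.*

*Proof.* Multiply by $y=\max(z,0)$ and integrate by parts. The boundary terms are nonpositive, so

$$\frac12\frac d{dt}\int y^2\le\int\big(-\nu y_x^2+(a-b)yy_x+cy^2\big)\le C\int y^2.$$

Since $\int y^2\to0$ as $t\to0$, Gronwall's inequality gives $y=0$. ∎

We also use (A), (B) and Lemma 1 after the reflections $t\mapsto T-t$ and $x\mapsto L-x$.

Finally, suppose $m,\zeta\in C^{1,2}(Q^\circ)$, where $m$ solves (2) and $\zeta(t,0)=\zeta_x(t,L)=0$. Two integrations by parts give

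$$\frac d{dt}\int\zeta m=\int(\zeta_t+\nu\zeta_{xx}-q\zeta_x)\,m. \tag{5}$$

## 3. The fixed point map

Let $X=C[0,T]\times C(Q)$. Given $(f,\bar u)\in X$, we solve two linear problems.

First, put $c=\frac1{4\nu}(\frac14f^2-r\bar u)$ and use (A) to solve

$$\phi_t+\nu\phi_{xx}-\tfrac12f\phi_x+c\phi=0,\qquad\phi(T,\cdot)=e^{u_T/(4\nu)},\qquad\phi(t,0)=1,\qquad\phi_x(t,L)=0.$$

Lemma 1 gives $\phi\ge\exp\big(-\|u_T\|/(4\nu)-\|c\|(T-t)\big)$. Hence $u=4\nu\log\phi$ belongs to $W$. It satisfies

$$u_t+\nu u_{xx}+q^2=r\bar u,\qquad q=\tfrac12(f-u_x),$$

with the terminal and boundary conditions of (1).

Second, use (A) to solve

$$M_t=\nu M_{xx}+qM_x,\qquad M(0,x)=\int_x^Lm_0(y)\,dy,\qquad M_x(t,0)=M(t,L)=0,$$

and put $m=-M_x$. Lemma 1 gives $0\le M\le1$, so

$$\int m=M(t,0)\in[0,1]. \tag{6}$$

We may therefore define

$$\Phi:X\to X,\qquad\Phi(f,\bar u)=(F[u,m],\,u).$$

By (A) and the lower bound on $\phi$, the functions $u,u_x,m\in C(Q)$ depend continuously on $(f,\bar u)$. For the same reasons, they stay bounded in $H^{1/2}(Q)$ when $(f,\bar u)$ stays bounded in $X$. By (6), both statements also hold for $F[u,m]$. Thus $\Phi$ is continuous, and it is compact by the Arzelà–Ascoli theorem.

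**Lemma 2.** *Suppose $(f,\bar u)=\lambda\Phi(f,\bar u)$ with $0\le\lambda\le1$. Then $u,m\in C^\infty(Q^\circ)$, and* (1)–(2) *hold with $r$ replaced by $\rho=\lambda r$. In particular, a fixed point of $\Phi$ gives a classical solution.*

*Proof.* We have $f=\lambda F[u,m]$ and

$$-u_t-\nu u_{xx}=q^2-\rho u,\qquad M_t-\nu M_{xx}=-qm.$$

Suppose $u,M\in H^{\ell+1}$ on a strip $[s,s']\times[0,L]$. Then $u_x$ and $m$ belong to $H^\ell$ there, and hence so do $f$ and both right-hand sides. By (B), $u,M\in H^{\ell+2}$ on $[s+\delta,s'-\delta]\times[0,L]$. Starting from $\ell=\frac12$ on $Q$, induction gives smoothness on $Q^\circ$.

The first application of (B) gives $M\in H^{5/2}$ up to $t=T$. So $-M_t=\nu m_x+qm$ holds pointwise for $0<t\le T$. Differentiating this in $x$ on $Q^\circ$ gives the equation in (2). Evaluating it at $x=L$, where $M=0$, gives the flux condition. At $t=0$ the flux condition holds by (H). The remaining conditions hold by construction. ∎

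## 4. Existence

Schaefer's theorem [GT, Theorem 11.3] states that a continuous compact map $\Phi$ of a Banach space into itself has a fixed point if the solutions of $\xi=\lambda\Phi(\xi)$, $0\le\lambda\le1$, form a bounded set. So let $(f,\bar u)$ be as in Lemma 2. It suffices to bound $f$ and $\bar u=\lambda u$ in terms of the data.

**Step 1: signs.** Lemma 1 gives $m\ge0$ and $u\ge0$. Since $u(t,0)=0$, it follows that $u_x(t,0)\ge0$. The function $p=u_x$ solves

$$p_t+\nu p_{xx}-qp_x=\rho p$$

and is nonnegative at $t=T$, at $x=0$ and at $x=L$. By Lemma 1, $u_x\ge0$. Hence $f\ge0$.

**Step 2: $f$ is bounded in $L^2$.** Since $f=\lambda F[u,m]$, we have $f^2\le fF[u,m]$. Clearing the denominator gives the second inequality in

$$f^2-1\le2f^2-2f\le\epsilon f\int(u_x-f)m=-2\epsilon f\int qm.$$

Apply (5) with $\zeta=e^{-\rho t}u$, using $u_x=f-2q$:

$$2\epsilon\frac d{dt}\int e^{-\rho t}um=2\epsilon e^{-\rho t}\int(q^2-fq)m\ge e^{-\rho t}(f^2-1).$$

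Integrate in time, and use $u(0,\cdot)\ge0$ and (6). This gives

$$\int_0^Tf^2\,dt\le E:=Te^{rT}+2\epsilon\|u_T\|.$$

**Step 3: the supersolution.** Put

$$v=u+\frac14\int_0^tf^2\,ds,\qquad\beta=\frac{2f-u_x}4,\qquad w=e^{v/(4\nu)}.$$

Since $q^2=\frac14f^2-\beta u_x$, the equation for $u$ reads

$$v_t+\nu v_{xx}-\beta v_x=\rho u\ge0. \tag{7}$$

Let $K=\|u_T\|+E/4$. Then $v\le K$ at $t=T$ and at $x=0$, and $v_x=0$ at $x=L$. Lemma 1, applied backward in time to $v-K$, gives

$$0\le u\le v\le K.$$

Next, $\nu w_x+qw=\beta w$ and $\beta_x=-\frac14v_{xx}$. So the same inequality (7) shows that $w$ is a supersolution of the Fokker–Planck equation:

$$w_t-(\nu w_x+qw)_x=\frac w{4\nu}\big(v_t+\nu v_{xx}-\beta v_x\big)\ge0. \tag{8}$$

Moreover $w\ge1$, and at $x=L$ we have $\nu w_x+qw=\frac12fw\ge0$. Lemma 1, applied to $m-\|m_0\|w$ with $b=q$, gives $m\le\|m_0\|w$. This is (4).

Since $u_x\ge0$ and $\int u_x=u(t,L)\le K$, we conclude that

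$$0\le f\le1+\frac\epsilon2\int u_xm\le1+\frac\epsilon2K\|m_0\|e^{K/(4\nu)}.$$

Thus $f$ and $u$ are bounded in terms of the data, and existence is proved. ∎

## 5. Uniqueness

We follow [GM1]. Let $(u_i,m_i)$, $i=1,2$, be classical solutions, with corresponding $f_i$ and $q_i$. Lemma 1 gives $m_i\ge0$. Equation (3) can be written as $f_i=1-\epsilon\bar q_i$, where $\bar q_i=\int q_im_i$.

Put $\zeta=e^{-rt}(u_1-u_2)$. Then

$$\zeta_t+\nu\zeta_{xx}=e^{-rt}(q_2^2-q_1^2),\qquad\zeta_x=-e^{-rt}\big(2(q_1-q_2)+\epsilon(\bar q_1-\bar q_2)\big).$$

Apply (5) to $m_1$ and to $m_2$, and subtract:

$$\frac d{dt}\int\zeta(m_1-m_2)=e^{-rt}\left(\int(q_1-q_2)^2(m_1+m_2)+\epsilon(\bar q_1-\bar q_2)^2\right).$$

The integral $\int\zeta(m_1-m_2)$ vanishes at $t=0$ and at $t=T$. Hence $\epsilon(\bar q_1-\bar q_2)^2=0$, and so $f_1=f_2$.

Now $\zeta$ solves $\zeta_t+\nu\zeta_{xx}=\frac12(q_1+q_2)\zeta_x$ with zero terminal and boundary data. Lemma 1 applied to $\pm\zeta$ gives $u_1=u_2$. Then $q_1=q_2$, and Lemma 1 applied to $\pm(m_1-m_2)$ gives $m_1=m_2$. This completes the proof of the theorem. ∎

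## 6. Complements

### The sign conditions on $u_T$ can be dropped

**Proposition.** *The theorem remains true if $u_T'\ge0$ is deleted from* (H). *No sign condition on $u_T$ is needed either.*

*Proof.* Only Section 4 used this hypothesis. Let $k=\|u_T'\|$, and let $C$ denote constants depending only on the data.

In Step 1, Lemma 1 applied to $-kx-u$ gives $u\ge-kx$, so $u_x(t,0)\ge-k$. Applied to $-k-u_x$, it then gives $u_x\ge-k$. Hence $f\ge-k$. Step 2 holds with $E$ increased by $2\epsilon kLe^{rT}$, because $u(0,\cdot)\ge-kL$.

In Step 3, add $rkLt$ to the definition of $v$. The right side of (7) becomes $\rho u+rkL\ge0$. As before, we get $-kL\le u\le v\le C$.

To bound $m$, form this modified $v$, and also $\beta$ and $w$, from the pair $(u+2kx,\,f+2k)$ instead of $(u,f)$. This changes neither $q$ nor $u_t+\nu u_{xx}$, so (8) still holds. Now $1\le w\le C$ and $\beta(t,L)=\frac12(f+k)\ge0$. Lemma 1 gives $m\le\|m_0\|w\le C$. Finally,

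$$\int|u_x|\le\int(u_x+2k)=u(t,L)+2kL\le C,$$

and therefore $|f|\le C$. ∎

### The average price is well defined

In [GB], $f$ is expressed through an average price $\bar p$ whose definition divides by $\eta=\int m$. This mass is positive on $[0,T]$. Indeed, take $\zeta=1-\cos\kappa x$ with $\kappa=\pi/L$. Then

$$\zeta''=\kappa^2(1-\zeta),\qquad|q\zeta'|\le\kappa|q|\sqrt{2\zeta}\le\nu\kappa^2+\frac{q^2\zeta}{2\nu}.$$

So (5) gives $\frac d{dt}\int\zeta m\ge-C\int\zeta m$, and $\int\zeta m$ stays positive.

### Regularity at the corners

As in [GB], "classical" means that the equations hold pointwise. Proposition 2.8 of the 2015 arXiv version of [GB] also states Hölder bounds for second derivatives on the closed rectangle. Such bounds require a further compatibility condition, which is why our definition uses $C^{1,2}(Q^\circ)$.

For example, take $u_T=0$. If $u$ were in $C^{1,2}(Q)$, equation (1) at the corner $(T,0)$ would force $f(T)=0$. But (3) gives $f(T)=2/(2+\epsilon\eta(T))>0$.
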